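# Multilateral bargaining conventions: Payoff-dependent mistakes and the Nash solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which division of a surplus becomes the long run convention in the Nash demand game when any number of parties bargain and the probability of a mistake depends on the payoff it forgoes. We answer this question for every choice rule whose cost is concave in the payoff loss, with or without intentional mistakes. The stochastically stable convention converges to a weighted Nash solution in which only the worst-off party can carry extra weight. In particular, logit choice selects the $n$-person Nash solution. Within this class, the Nash solution is selected in every problem if and only if the cost is a truncated linear function. For two parties, we also show that probit choice and other thin-tailed rules select the utilitarian solution.

## 1. Introduction

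The shares that go to landlords and tenants, or to the members of a partnership, are often fixed by custom (Young and Burke, 2001). Stochastic evolutionary models explain how such a custom is chosen. Agents repeatedly make demands and occasionally err, and the society spends most of its time at a stochastically stable convention. Young (1993b) showed that in the two-party demand game of Nash (1953), this convention approximates the bargaining solution of Nash (1950).

Young's theorem assumes that all mistakes are comparably likely. This assumption matters in theory (Bergin and Lipman, 1996), and experiments suggest that costly mistakes are rarer than cheap ones. For the demand game with payoff-dependent mistakes, Hwang and Rey-Bellet (2021) solved the case of two parties and logit choice. To our knowledge, two questions have remained open. What is selected when three or more parties bargain? And which choice rules preserve the Nash solution?

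Both questions require comparing sequences of mistakes of different sizes made in different populations. With three or more parties, one population's mistakes change the cost of another's, and a single disruption can set off a long chain of best responses.

We proceed in two steps. First, we construct a function that bounds the cost of leaving a convention. At the conventions we need, it shows that nothing improves appreciably on repeating one mistake in one population (Theorem 4.1). Second, we show that a third party creates *cascades*. Once a party holding more than its Nash share has yielded one unit, best responses alone can carry the society to a neighborhood of the Nash solution (Proposition 4.2).

These steps determine the long run convention for every concave cost function and any number of parties (Theorem 5.1). They also identify the rules in this class that always select the Nash solution (Corollary 5.1). A separate argument shows that two parties using probit choice maximize the sum of their utilities (Theorem 5.2).

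Section 2 reviews earlier work, and Section 3 gives the model and an example. Section 4 treats exit from a convention, and Section 5 derives the bargaining solutions. Proofs are in the appendix.

## 2. Related Literature

### 2.1. Stochastic stability with payoff-dependent mistakes

Blume (2003) and Staudigl (2012) examine how selection depends on the noise process in two-strategy games. Sandholm and Staudigl (2016) express exit costs in large populations as optimal control problems and solve a class of three-strategy games under logit choice. Arigapudi (2020) treats three-strategy exit problems under probit choice. Hwang and Newton (2017) use lower bound functions for two-population games with zero off-diagonal payoffs.

The closest work is Hwang and Rey-Bellet (2021). They show that, under logit choice and a bandwagon condition, the cheapest exits in one- and two-population games consist of identical mistakes. Theorem 4.1 establishes a version of this principle for $n$-party demand games and concave costs. Our proof uses a lower bound function, in the manner of Hwang and Newton (2017) and of the verification arguments of Sandholm and Staudigl (2016).

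### 2.2. Choice rules and experimental evidence

Logit dynamics go back to Blume (1993), and probit dynamics to Myatt and Wallace (2003). Dokumacı and Sandholm (2011) compute the costs of probit mistakes. Intentional mistakes, in which agents deviate only by asking for more, are studied by Naidu, Hwang and Bowles (2010). Evidence that deviations respond to payoffs appears in Mäs and Nax (2016), Lim and Neary (2016), and Hwang, Lim, Neary and Newton (2018).

### 2.3. Evolutionary bargaining

Under uniform mistakes, the two-party demand game yields the Nash solution (Young, 1993b; Binmore, Samuelson and Young, 2003). Under logit choice, Hwang and Rey-Bellet (2021) obtain the Nash solution when mistakes are unintentional and a more egalitarian one when they are intentional. Their grid is uniform in one party's utility and ours is uniform in shares, but our formula gives their two solutions when $n=2$. Contract games, in which any mismatch pays zero, lead to other solutions (Young, 1998; Hwang et al., 2018).

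With more than two parties, Agastya (1999) relates stochastic stability under uniform mistakes to the Nash product on the core. Newton (2012) and Sawa (2019) study joint moves by coalitions, the latter under logit choice. In our model, agents in large populations revise their demands individually.

## 3. Stochastic Evolutionary Dynamics: Setup and Example

### 3.1. Basic setup

There are $n\ge2$ parties, each represented by a population of $N$ agents. Party $i$ has a continuous, strictly concave utility $u_i$ on $[0,1]$. We assume that $u_i(0)=0$ and that $u_i$ has a continuous positive derivative on $(0,1]$. Put $\phi_i=u_i'/u_i$. This function is strictly decreasing, and $\phi_i(0+)=\infty$.

An *allocation* is a vector $x\ge0$ with $\sum_i x_i=1$. The Nash solution $x^0$ maximizes $\prod_i u_i(x_i)$. It is the interior allocation at which all $\phi_i(x_i)$ are equal.

The surplus consists of $L$ units, and we write $u_i[d]=u_i(d/L)$. Each agent demands some $d\in\{1,\dots,L-n+1\}$. A state lists how many agents in each population make each demand. Payoffs are

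$$\pi_i(d)=u_i[d]\,\Pr\Big(d+\sum_{k\ne i}D_k\le L\Big),$$

where the $D_k$ are independent draws from the other populations.

In each period, one randomly drawn agent revises her demand. If she chooses $d$ with probability $P_\eta(d)$ at noise level $\eta$, the *cost* of this choice is $-\lim_{\eta\to0}\eta\log P_\eta(d)$. Best responses cost zero. Any other choice is a *mistake*, with *loss* $\max_e\pi_i(e)-\pi_i(d)$.

**Condition A.** There is a nondecreasing concave function $g:(0,\infty)\to(0,\infty)$ such that one of the following holds.

1. *Unintentional mistakes.* Every mistake with loss $t$ costs $g(t)$. We put $\kappa=\lim_{t\downarrow0}g(t)/t\in(0,\infty]$.
2. *Intentional mistakes.* Demands below the smallest best response are never chosen, and every other mistake with loss $t$ costs $g(t)$. We put $\kappa=\infty$.

In both cases $g(t)/t$ is nonincreasing and $g(t)\le\kappa t$. Uniform mistakes correspond to $g=1$, and logit choice to $g(t)=t$.

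**Condition B.** There are $p>1$, $\gamma>0$ and $K\ge1$ such that a mistake with loss $t$ costs between $\gamma t^p$ and $K\gamma t^p$. It costs exactly $\gamma t^p$ if only one demand pays more than the chosen one.

For example, let each payoff receive an independent shock with density proportional to $\exp(-|s|^p/\eta)$. By Laplace's method, choosing $d$ costs

$$\min\Big\{\sum_e|s_e|^p:\ \pi_i(d)+s_d\ge\pi_i(e)+s_e\text{ for all }e\Big\}.$$

For $p\le1$ this is $t^p$, so Condition A holds. For $p>1$, Condition B holds with $\gamma=2^{1-p}$ and $K=2^{p-1}$. The case $p=2$ is multinomial probit.

A *convention* is a state in which every agent of party $i$ demands $a_i$, where $\sum_i a_i=L$. The conventions are the recurrent classes of the zero-cost process, and the noisy process has a unique stationary distribution $\mu_\eta$ (Appendix A). A state is *stochastically stable* if $\eta\log\mu_\eta\to0$ at that state.

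The cost of a path is the sum of the costs of its switches. Let $C(a,b)$ be the least cost of a path from $a$ to $b$, and let $r(a)=\min_{b\ne a}C(a,b)$, the minimum being over conventions. Let $W(a)$ be the least total $C$-cost of a spanning tree on the conventions directed toward $a$. The tree theorem states that the stochastically stable states are the conventions minimizing $W$ (Freidlin and Wentzell, 1998, Chapter 6; Young, 1993a). We use it through a form of the modified coradius argument of Ellison (2000).

**Lemma 3.1.** *Let $a^0,\dots,a^T$ be conventions, with consecutive terms distinct. If $a^0$ is stochastically stable, then*

$$r(a^T)\le C(a^0,a^1)+\sum_{t=1}^{T-1}\big[C(a^t,a^{t+1})-r(a^t)\big].$$

*Proof.* See Appendix A.

Throughout, $L\to\infty$ and $N\ge L^3$. This includes the usual order of limits: first the noise vanishes, then the populations grow, and then the grid is refined.

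### 3.2. Illustration of the main results

Define $\rho_i(d)=1-u_i[d-1]/u_i[d]$. This is the risk of disagreement at which party $i$ is indifferent between demanding $d$ and safely demanding $d-1$. By concavity,

$$\rho_i(d)\le 1/d,\qquad \phi_i(d/L)\le L\rho_i(d)\le\phi_i((d-1)/L).\tag{1}$$

Party $j$ can lose a unit in two simple ways. A fraction $\rho_j(a_j)$ of another population may *overbid*, so that $j$ prefers to retreat. This takes few mistakes, each with a large loss. Alternatively, most of population $j$ may *concede* by mistake. This takes many mistakes, each with a small loss. The choice rule determines which is cheaper.

To see a cascade, take three parties with $u_i(x)=\alpha_i\sqrt x$, and let $L=100$. Suppose that party 3 has conceded one unit at the convention $(10,30,60)$. Claiming the free unit is a best response, so let $1.5\%$ of population 2 claim it. Since $\rho_1(11)>0.015$, all of population 1 can claim it too. Now $1.5\%$ of meetings fail, and since $\rho_3(59)<0.015$, party 3 retreats again. These moves can be repeated until party 1 demands 33. When population 2 takes the last free unit, the society is at $(33,31,36)$, with no further mistakes made.

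If $\alpha=(1,8,27)$, our results show that logit choice selects equal division, while intentional logit choice selects $(2/3,1/6,1/6)$. With two parties and $\alpha=(1,2)$, probit choice selects $(1/5,4/5)$.

## 4. Exit from a convention

This section assumes Condition A. At a convention $a$, write $U_j=u_j[a_j]$ and $\rho_j=\rho_j(a_j)$. For $1\le m<a_j$, put

$$\Delta_j(m)=U_j-u_j[a_j-m],\qquad w_j(m)=\max_{k\ne j}\frac{u_k[a_k+m]}{U_k}.$$

The per capita costs of overbidding and conceding are

$$E^+=\min_{k\ne j}g(U_k)\rho_j,\qquad E^-=\min_{j,m}\frac{g(\Delta_j(m))}{w_j(m)}.$$

Let $\beta=1$ if $n=2$, and $\beta=1-\max_j\rho_j$ if $n\ge3$. Under intentional mistakes, set $\beta E^-=\infty$. Let $\bar g=g(\max_i u_i(1))$, and let $e_j$ be the $j$th unit vector.

**Theorem 4.1 (Exit problem).** *At every convention $a$:*

*(i) $r(a)\ge N\min\{E^+,\beta E^-\}$.*

*(ii) If $a_j\ge2$ and $k\ne j$, then $C(a,a-e_j+e_k)\le Ng(U_k)\rho_j+\bar g$.*

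*(iii) If $n=2$, $k\ne j$, and mistakes are unintentional, then $C(a,a-me_j+me_k)\le Ng(\Delta_j(m))/w_j(m)+\bar g$.*

*Proof.* See Appendix A.

The paths in (ii) and (iii) repeat a single mistake. To pass to fine grids, put $G_k(x_k)=g(u_k(x_k))$, with $G_k(0)=g(0+)$, and define

$$R_j(x)=\phi_j(x_j)\min\Big\{\min_{k\ne j}G_k(x_k),\ \kappa u_j(x_j)\Big\},\qquad R(x)=\min_jR_j(x).$$

We set $R_j(x)=\infty$ if $x_j=0$. The quantity $R_j$ is the rescaled cost of making party $j$ yield. In the interior it is continuous, strictly decreasing in $x_j$, and nondecreasing in the other coordinates.

**Proposition 4.1 (Fine grids).** *Uniformly for $x=a/L$ in a compact set of interior allocations,*

$$L\rho_j=\phi_j(x_j)+o(1),\qquad \frac LN r(a)\ge R(x)-o(1).$$

*Under unintentional mistakes, $L\min_m g(\Delta_j(m))/w_j(m)$ approaches $\kappa u_j'(x_j)$ uniformly, and diverges if $\kappa=\infty$.*

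*Proof.* See Appendix A.

**Proposition 4.2 (Cascades).** *Let $n\ge3$, and let $b$ be a sequence of conventions with $b/L\to x$. Suppose that $x_j>x_j^0$ for some $j$. For every $y=x+s(x^0-x)$ with $0<s<1$, there are conventions $b'$ such that*

$$b'/L\to y,\qquad \limsup\frac LN C(b,b')\le R_j(x).$$

*Proof.* See Appendix B.

Thus a move across a positive fraction of the surplus costs no more than the first unit.

## 5. Application: the long run bargaining solutions

### 5.1. Concave costs

Let $u_{(1)}\le u_{(2)}$ be the two lowest utilities at an allocation.

**Proposition 5.1.** *Under Condition A, there is exactly one interior allocation $x^*$ at which, for some party $k$ with the lowest utility,*

$$\phi_j(x_j^*)=\theta\,\phi_k(x_k^*)\quad\text{for all }j\ne k,\qquad \theta=\frac{\min\{g(u_{(2)}),\ \kappa u_{(1)}\}}{g(u_{(1)})}.\tag{2}$$

*It is the unique maximizer of $R$.*

*Proof.* See Appendix C.

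Note that $\theta\ge1$. With $\theta$ held fixed, (2) is the first order condition for maximizing $u_k^{\theta}\prod_{j\ne k}u_j$. The worst-off party therefore receives at least its Nash share, and the others divide the remainder according to the Nash solution.

**Theorem 5.1.** *Suppose that Condition A holds and $n\ge2$. Every sequence of stochastically stable conventions $b$ satisfies $b/L\to x^*$.*

*Proof.* See Appendix C.

**Corollary 5.1.** *Fix $n\ge2$ and a rule satisfying Condition A. The Nash solution is selected for every profile of utilities if and only if $g(t)=\min\{\kappa t,c\}$ for some $c\in(0,\infty]$.*

*Proof.* See Appendix C.

Logit choice is the case $c=\infty$, and uniform mistakes are the case $\kappa=\infty$. Under logit choice, $R_j=\phi_j\min_k u_k$. Payoff dependence multiplies every party's resistance by the same factor, which explains why the Nash solution survives.

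### 5.2. Probit choice and thin-tailed shocks

Under Condition B, small losses are disproportionately cheap. Conventions then change through concessions, and the party with the lower marginal utility concedes first.

**Theorem 5.2.** *Suppose that Condition B holds, $n=2$, and the maximizer $x^U$ of $u_1(x_1)+u_2(x_2)$ is interior. Every sequence of stochastically stable conventions $b$ satisfies $b/L\to x^U$.*

*Proof.* See Appendix D.

Utilities are comparable across parties here because both parties face the same shocks. Table 1 collects the main cases.

| Choice rule | Parties | Long run solution |
|---|---|---|
| Uniform mistakes | any $n$ | Nash |
| Shocks with $0<p<1$ | any $n$ | (2) with $\theta=(u_{(2)}/u_{(1)})^p$ |
| Logit, or shocks with $p=1$ | any $n$ | Nash |
| Intentional logit | any $n$ | (2) with $\theta=u_{(2)}/u_{(1)}$ |
| Probit, or shocks with $p>1$ | $n=2$ | Utilitarian |

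*Table 1. Bargaining solutions selected by different choice rules.*

## 6. Summary

For concave costs, we determined the long run bargaining convention for any number of parties. It is the Nash solution under logit choice, and in general it departs from that solution only by favoring the worst-off party. For two parties, the tail of the payoff shocks separates three outcomes: a solution favoring the poorer party, the Nash solution, and the utilitarian solution. We have not determined the limit under Condition B with three or more parties.

## Appendix A. The exit problem

**Recurrent classes.** Conventions are strict equilibria, so they are absorbing at zero cost. A population's payoffs do not depend on its own demands. From any state, each population in turn can therefore switch entirely to one best response.

If the demands of some $n-1$ parties then total less than $L$, the remaining party's best response produces a convention. Otherwise all payoffs are zero, and parties can switch to the demand 1, one at a time, until the first case applies.

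The paths in Theorem 4.1(ii) have finite cost under either condition, and they connect all conventions. Hence the noisy process has a single recurrent class.

**Proof of Lemma 3.1.** Take an optimal tree directed toward $a$. Add the edge $a\to a'$ and delete the edge leaving $a'$. The result is a tree directed toward $a'$, so

$$W(a')+r(a')\le W(a)+C(a,a').$$

Sum these inequalities along the sequence and use $W(a^T)\ge W(a^0)$. ∎

**Proof of Theorem 4.1.** For (ii), let $\lceil N\rho_j\rceil$ agents of party $k$ switch to $a_k+1$, at cost $g(U_k)$ each. Population $j$ can then switch to $a_j-1$, and the rest of population $k$ to $a_k+1$, at no cost.

For (iii), let $\lceil N/w_j(m)\rceil$ agents of party $j$ switch to $a_j-m$, at cost $g(\Delta_j(m))$ each. Then $a_k+m$ is a best response for $k$. Population $k$ adopts it, and population $j$ follows.

For (i), put $E=\min\{E^+,\beta E^-\}$. We may assume $E>0$. Follow any path from $a$. An *overbid* by $k$ is a switch to a demand above $a_k$, and a *concession of size $m$* is a switch to $a_k-m$. Let $Nq_k$ and $N\nu_k(m)$ count these switches so far. The counts bound the numbers of agents currently making such demands. Define

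$$\Pi_k=\prod_{l\ne k}(1-q_l),\qquad h_k=1-\frac{1-\Pi_k}{\rho_k},\qquad \sigma=\min_k(1-q_k)h_k,$$

$$\tau_k=\frac{\sum_m w_k(m)\nu_k(m)}{\beta(1-q_k)},\qquad \tau=\sum_k\tau_k,\qquad V=E\sigma(1-\tau).$$

Under intentional mistakes, set $\tau_k=0$. Let each switch raise its counter continuously by $1/N$, and stop when $\sigma=0$ or $\tau=1$. Until then, $q_k<1$ and $0<h_k\le\Pi_k\le1$. Initially $V=E$.

*Step 1: losses.* Put $z=\sum_{l\ne k}(D_l-a_l)$. Since $\Pr(z\le0)\ge\Pi_k$ and $\Delta_k(m)\ge\rho_kU_k$,

$$\pi_k(a_k)-\pi_k(a_k-m)\ge\Delta_k(m)-U_k(1-\Pi_k)\ge h_k\Delta_k(m).\tag{3}$$

For an overbid, put $f(m)=u_k[a_k+m]-U_k$. Then

$$\pi_k(a_k)-\pi_k(a_k+m)=U_k\Pr(-m<z\le0)-f(m)\Pr(z\le-m).$$

The first probability is at least the probability that all opponents make their conventional demands. It is therefore at least $\Pi_k-\sum_{l\ne k}\sum_s\nu_l(s)$.

If $z\le-m$, the sizes of the opponents' concessions total at least $m$. The function $f$ is increasing and subadditive, and $f(s)\le U_k(w_l(s)-1)$ for $l\ne k$. Thus

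$$f(m)\Pr(z\le-m)\le U_k\sum_{l\ne k}\sum_s(w_l(s)-1)\nu_l(s).$$

Moreover, $\beta(1-q_l)\le\Pi_k$ for $l\ne k$. This is an equality when $n=2$, and it follows from $\Pi_k>1-\rho_k$ when $n\ge3$. Combining these estimates gives

$$\pi_k(a_k)-\pi_k(a_k+m)\ge U_k\Big(\Pi_k-\sum_{l\ne k}\sum_s w_l(s)\nu_l(s)\Big)\ge U_k\Pi_k(1-\tau+\tau_k).\tag{4}$$

Until the counters stop, $a_k$ is therefore the unique best response of each party $k$. Since $g(st)\ge sg(t)$ for $0<s\le1$, a concession costs at least $h_kg(\Delta_k(m))$, and an overbid costs at least $g(U_k)\Pi_k(1-\tau+\tau_k)$. Neither bound depends on party $k$'s own counters.

*Step 2: the decrease of $V$.* As $\nu_k(m)$ increases, $V$ decreases at rate

$$\frac{E\sigma w_k(m)}{\beta(1-q_k)}\le\frac{Eh_kw_k(m)}{\beta}\le h_kg(\Delta_k(m)).$$

As $q_k$ increases, $(1-q_j)h_j$ decreases at rate $\Pi_k/\rho_j$ for $j\ne k$, and at rate $h_k\le\Pi_k$ for $j=k$. We have $E\le g(U_k)\rho_j\le g(U_k)$ for $j\ne k$. Hence $E\sigma$ decreases at rate at most $g(U_k)\Pi_k$. Meanwhile $\tau$ increases at rate $\tau_k/(1-q_k)$. So $V$ decreases at rate at most

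$$g(U_k)\Pi_k(1-\tau)+Eh_k\tau_k\le g(U_k)\Pi_k(1-\tau+\tau_k).$$

Every switch thus costs at least $N$ times the decrease in $V$ that it causes. By Step 1, a path cannot reach another convention before $V$ reaches zero. Its cost is at least $NE$. ∎

**Proof of Proposition 4.1.** The first claim follows from (1). For the last claim, $m=1$ gives the upper bound. If $m\le\varepsilon L$, then $w_j(m)\le1+O(\varepsilon)$ and $g(\Delta_j(m))\ge g(\Delta_j(1))$. If $m>\varepsilon L$, then $g(\Delta_j(m))/w_j(m)$ is bounded below by a positive constant independent of $L$. Letting $L\to\infty$ and then $\varepsilon\to0$ gives the lower bound. Since $\beta\to1$, the bound on $r(a)$ follows from Theorem 4.1(i). ∎

## Appendix B. Cascades

**Proof of Proposition 4.2.** Call party $i$ *rich* if $x_i>x_i^0$, and *poor* otherwise. Both classes are nonempty. Choose $\hat\phi$ strictly between $\max_{i\text{ rich}}\phi_i(y_i)$ and the common value of $\phi_i(x_i^0)$. Put $q=\lceil N\hat\phi/L\rceil/N$.

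All demands below lie within $o(L)$ of the interval between $Lx_i$ and $Ly_i$. By (1), for large $L$ they satisfy

$$\rho_i(d)>q\ \text{ for poor }i,\qquad \rho_i(d)<q\ \text{ for rich }i.\tag{5}$$

Suppose that $\sum_l v_l=L-1$. Let the agents of two parties $i$ and $k$ demand either their entry of $v$ or one unit more, and let every other party $l$ demand $v_l$. If a fraction $f$ of population $k$ makes the higher demand, then $v_i+1$ is a best response for $i$ when $f\le\rho_i(v_i+1)$, and $v_i$ is one when $f\ge\rho_i(v_i+1)$. By (5), when $f=q$ a poor party can move up for free, and a rich party can move down for free. When $f=0$, any party can move up for free.

Write $[v;k]$ for the state in which everyone makes the demand specified by $v$, except that a fraction $q$ of population $k$ demands $v_k+1$. Call $k$ the *holder*. The state is *slack* if $\sum_l v_l=L-1$ and *tight* if $\sum_l v_l=L$. The following moves are free.

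1. From a slack state $[v;k]$, a poor party $i\ne k$ moves up. This gives the tight state $[v+e_i;k]$.
2. From a tight state $[v;k]$, a rich party $i\ne k$ moves down. This gives the slack state $[v-e_i;k]$.
3. From a slack state, a fraction $q$ of a poor party $i\ne k$ moves up. Then all of $k$ moves up if $k$ is poor, and down if $k$ is rich. Party $i$ is now the holder.
4. From a tight state, all but a fraction $q$ of a rich party $i\ne k$ moves down. Then $k$ moves as in move 3. Party $i$ is now the holder.

Call a holder *workable* if the other parties include both a rich and a poor one. With a workable holder, moves 1 and 2 pass between slack and tight states. Moves 3 and 4 can therefore make any other party the holder, while changing $v$ by a bounded amount.

Given a rich party and a poor party, every third party is workable. Make such a party the holder and alternate moves 1 and 2. This transfers any prescribed number of units from the rich party to the poor one. Treating the pairs in turn, we reach a vector $v$ with $v/L\to y$, using at most $n^2$ changes of holder. Finally, pass to a slack state and let the holder move up. This gives $b'$.

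It remains to reach a state with a workable holder at the stated cost.

Suppose that $R_j(x)=\kappa u_j'(x_j)$. Let all of population $j$ concede one unit, at total cost $Ng(\Delta_j(1))\le N\kappa\Delta_j(1)$. A fraction $q$ of any workable party can then move up for free.

Otherwise $R_j(x)=\phi_j(x_j)G_k(x_k)$ for some $k\ne j$. Let $\lceil N\rho_j\rceil\le Nq$ agents of party $k$ overbid by one unit, at cost $g(U_k)$ each. Party $j$ can now move down for free. If $k$ is workable, let all of $j$ move down, and then raise the fraction in $k$ to $q$. If $k$ is not workable, it is the only poor party, so $j$ is workable because $n\ge3$. In that case, let all but a fraction $q$ of $j$ move down, and then let $k$ move up.

In every case, $L/N$ times the cost is at most $R_j(x)+o(1)$. ∎

## Appendix C. Stochastic stability under concave costs

**Proof of Proposition 5.1.** Let $k$ have the lowest utility at $x^0$. Increase $x_k$ from $x_k^0$, dividing the remainder so that the other parties have a common value $\phi$ of $\phi_j$. Their shares decrease continuously. Consider

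$$\phi_k\min\Big\{\min_{j\ne k}G_j,\ \kappa u_k\Big\}-\phi\,G_k.$$

This expression is nonnegative at $x^0$. When $u_k$ reaches $\min_{j\ne k}u_j$, it equals $(\phi_k-\phi)G_k\le0$. It therefore has a zero in between, and that zero solves (2).

Now let $x^*$ be any solution of (2), and use stars for values at $x^*$. Let $l\ne k$ have the lowest utility among the other parties. All $R_j(x^*)$ have the same value,

$$R^*=\phi_l^*G_k^*=\phi_k^*\min\{G_l^*,\kappa u_k^*\}.$$

We show that $R(x)<R^*$ for $x\ne x^*$, which also proves uniqueness.

If $x_k\le x_k^*$, some $j\ne k$ has $x_j>x_j^*$. Then $R_j(x)\le\phi_j(x_j)G_k(x_k)<R^*$.

Suppose that $x_k>x_k^*$. If $R^*=\kappa u_k'(x_k^*)$, then $R_k(x)\le\kappa u_k'(x_k)<R^*$. Otherwise $R^*=\phi_k^*G_l^*$, and $R_k(x)<R^*$ whenever $x_l\le x_l^*$. In the remaining case, both $x_k$ and $x_l$ have increased. Each function $\phi_iG_i=u_i'\,g(u_i)/u_i$ is strictly decreasing, so

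$$R_k(x)R_l(x)\le(\phi_kG_k)(x_k)\,(\phi_lG_l)(x_l)<\phi_k^*G_k^*\phi_l^*G_l^*=(R^*)^2.\qquad∎$$

The construction also shows that, if $x^*\ne x^0$, then $x_k^*>x_k^0$ and $x_j^*<x_j^0$ for every $j\ne k$.

Let $\Omega_k$ be the set of interior allocations at which $k$ has strictly the lowest utility and $R_k>R$. This set is open, and $R=G_k\min_{j\ne k}\phi_j$ on it. A *$k$-step* transfers one unit to $k$ from a party $j\ne k$ with the smallest $\rho_j$.

**Lemma C.1.** *For $a/L$ in a compact subset of $\Omega_k$ and large $L$, a $k$-step $a\to a'$ satisfies $C(a,a')\le r(a)+\bar g$ and $(L/N)C(a,a')\le R(a/L)+o(1)$.*

*Proof.* The number $g(U_k)\rho_j$ is the smallest term of $E^+$ in which a party other than $k$ yields. After multiplication by $L$, the remaining terms of $E^+$ and the minimal concession costs approach $\phi_kG_l$, $\kappa u_k'$ and $\kappa u_l'$, where $l\ne k$. The first two are at least $R_k>R$. The third equals $\kappa u_l\phi_l>G_k\phi_l\ge R$. These margins are uniform on compact sets, and $\beta\to1$. Hence $\min\{E^+,\beta E^-\}=g(U_k)\rho_j$, and Theorem 4.1 applies. ∎

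**Proof of Theorem 5.1.** Suppose that $b/L\to x\ne x^*$ along a subsequence. Call a transition $a\to a'$ *efficient* if $C(a,a')\le r(a)+\bar g$.

Consider a sequence of conventions starting at $b$ whose first transition costs at most $(N/L)(\Gamma+o(1))$. Suppose that this is followed by at most $L$ efficient transitions, and that the last convention, divided by $L$, converges to an interior allocation $x'$. Since $L^2/N\to0$, Lemma 3.1 and Proposition 4.1 give

$$R(x')\le\Gamma.\tag{6}$$

We contradict (6) in each case.

**Two parties.** By symmetry, assume $x_1<x_1^*$. Then $R_2(x)<R^*$. Fix a small $\varepsilon>0$. We claim that, for large $L$, every convention with $a_1/L\le x_1^*-\varepsilon$ has an efficient transition that raises $a_1$ by between $1$ and $\varepsilon L$.

Choose $\varepsilon_0>0$ so small that $a_1/L\le\varepsilon_0$ implies $u_1[a_1+1]\le U_2$, $a_2\ge L/2$ and $\rho_1\ge2\rho_2$ for large $L$. In this range, $g(U_1)\rho_2$ is the smallest term of $E^+$ and $E^-$, as the following comparisons show.

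- We have $g(U_2)\rho_1\ge g(U_1)\rho_2$.
- Since $w_1(m)\le2$, we have $g(\Delta_1(m))/w_1(m)\ge\rho_1g(U_1)/2\ge g(U_1)\rho_2$.
- If $\Delta_2(m)\ge U_1$, then $w_2(m)\le1+m\le a_2\le1/\rho_2$. Hence $g(\Delta_2(m))/w_2(m)\ge g(U_1)\rho_2$.
- If $\Delta_2(m)<U_1$, then
$$\frac{g(\Delta_2(m))}{w_2(m)}\ge\frac{g(U_1)\Delta_2(m)}{u_1[a_1+m]}\ge\frac{g(U_1)\,m\Delta_2(1)}{m\,u_1[a_1+1]}\ge g(U_1)\rho_2.$$

For $\varepsilon_0\le a_1/L\le x_1^*-\varepsilon$, the difference $R_1-R_2$ is bounded away from zero. By Proposition 4.1, the smallest term is again one in which party 2 yields. It is $O(1/L)$, so it cannot be a concession of size greater than $\varepsilon L$. Theorem 4.1 proves the claim.

Follow these transitions from $b$ until $a_1/L\in(x_1^*-\varepsilon,x_1^*]$. By Theorem 4.1(ii) and (iii), we may take $\Gamma=R_2(x)$. For small $\varepsilon$, this contradicts (6).

**Three or more parties.** Suppose first that $x^*\ne x^0$, and let $k$ be the party in (2). Define

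$$X_\varepsilon=\{x':\ x_j'\ge x_j^*\text{ for }j\ne k,\quad x_k^0/2\le x_k'\le x_k^*-\varepsilon\}.$$

On this compact set, $k$ has strictly the lowest utility and $R_k\ge R^*>R$. Thus $X_\varepsilon\subset\Omega_k$. For small $\varepsilon$, it contains a neighborhood of $x^0$.

If $a/L\in X_\varepsilon$, some $l\ne k$ has $a_l/L\ge x_l^*+\varepsilon/n$. By (1), the party $j$ that yields in a $k$-step then has $\phi_j(a_j/L)$ below $\phi_j^*$ by a fixed margin. Its share therefore remains above $x_j^*$ after the step. Repeated $k$-steps stay in $X_\varepsilon$ until every share is within $\varepsilon$ of $x^*$, and they are efficient by Lemma C.1.

We now distinguish two cases, allowing also $x^*=x^0$.

*Case 1: $R_j(x)=R(x)$ for some $j$ with $x_j>x_j^0$.* Use Proposition 4.2 for the first transition, with $y$ close to $x^0$ and $\Gamma=R(x)<R^*$. If $x^*\ne x^0$, continue with the $k$-steps just described. The endpoint can be made arbitrarily close to $x^*$, contradicting (6).

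*Case 2: there is no such $j$.* We first show that $x\in\Omega_i$ for some $i$. If $x=x^0$, this follows from $x^0\in X_\varepsilon$. Otherwise, let $i$ minimize $\phi_i(x_i)$. Then $x_i>x_i^0$, so $R_i(x)>R(x)=R_j(x)$ for some $j$. Since $\phi_i\le\phi_j$,

$$\min_{l\ne i}G_l>\min\Big\{\min_{l\ne j}G_l,\ \kappa u_j\Big\}\ge\min_lG_l.$$

Thus $i$ has strictly the lowest utility. That utility is positive, so $x$ is interior and $x\in\Omega_i$.

Take $\lfloor\varepsilon L\rfloor$ successive $i$-steps from $b$, with $\varepsilon$ small enough that they remain in a compact subset of $\Omega_i$. Let $x'$ be a limit of the rescaled endpoints. Along a subsequence, some fixed party $j$ yields at least $\varepsilon L/n+1$ units. Before its last loss it had the smallest $\rho_j$ among the parties other than $i$, and this minimum never decreases. Therefore

$$\min_{l\ne i}\phi_l(x_l')\ge\phi_j(x_j-\varepsilon/n)>\min_{l\ne i}\phi_l(x_l).$$

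Also $x_i'>x_i$, so $R(x')>R(x)$. By Lemma C.1, this contradicts (6) with $\Gamma=R(x)$. ∎

**Proof of Corollary 5.1.** By Proposition 5.1, $x^*=x^0$ if and only if $\theta=1$ at $x^0$. Rescaling utilities leaves $x^0$ unchanged and can make any $0<s<t$ the two lowest utilities there. The Nash solution is thus always selected if and only if

$$\min\{g(t),\kappa s\}=g(s)\qquad\text{for all }0<s<t.$$

This says that $g$ is constant on $[s,\infty)$ whenever $g(s)<\kappa s$. Since $g$ is continuous and $g(s)\le\kappa s$, it is equivalent to the stated form. ∎

## Appendix D. Stochastic stability under thin-tailed shocks

Assume Condition B and $n=2$, and normalize $\gamma=1$. At a convention $a$, put $\lambda_i=\Delta_i(1)=\rho_iU_i$ and $B=r(a)/N$.

Take a cheapest path from $a$ to another convention. Stop it at the first state where some party has a best response other than its conventional demand. This *stopped path* costs at most $NB$. Let $y_i$ be the current fraction of population $i$ demanding more than $a_i$. Let $NT_i$ be the sum of the sizes of its concessions so far.

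**Lemma D.1.** *Fix $\zeta\in(0,1/4)$ and $\{i,j\}=\{1,2\}$. Suppose that $a_j/L$ is bounded away from zero, $B=O(L^{-p})$, and*

$$B\le(1-3\zeta)(1-\zeta)^p\lambda_i^p.$$

*For large $L$, if $y_i\le\zeta$ at all states preceding a given state of the stopped path, then $y_j\le\zeta\rho_i$ and $T_i\le1-3\zeta$ at that state. If also $y_i\le\zeta$ there, then $i$ has no best response below $a_i$, and $j$ has none above $a_j$.*

*Proof.* At a state where all three bounds hold, concavity and Markov's inequality give

$$\pi_i(a_i)-\pi_i(a_i-m)\ge m\lambda_i-U_iy_j\ge(1-\zeta)m\lambda_i,$$

$$\pi_j(a_j)-\pi_j(a_j+m)\ge U_j\big(1-y_i-(1+1/a_j)T_i\big)\ge\zeta U_j.$$

This proves the last assertion. For the first, argue by induction. If the bounds hold at all preceding states, every concession of size $m$ by $i$ has cost at least $m(1-\zeta)^p\lambda_i^p$. Every overbid by $j$ has cost at least $(\zeta U_j)^p$. Hence $T_i\le1-3\zeta$ and $y_j=O(L^{-p})$. Since $p>1$ and $\rho_i\ge\phi_i(1)/L$, we have $y_j\le\zeta\rho_i$ for large $L$. ∎

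**Lemma D.2.** *Uniformly for $a/L$ in a compact set of interior allocations,*

$$\frac{L^p}{N}r(a)\ge\min_i u_i'(a_i/L)^p-o(1).$$

*Proof.* Otherwise, along a subsequence, Lemma D.1 applies with a fixed $\zeta$ to both orders of the parties. By induction, $y_1,y_2\le\zeta$ throughout the stopped path. Neither party then has a new best response at its last state, which is a contradiction. ∎

**Lemma D.3.** *Fix $\varepsilon>0$. For large $L$, every convention with $a_1/L\le x_1^U-\varepsilon$ has a transition $a\to a'$ such that $C(a,a')=r(a)$ and $0<a_1'-a_1\le\varepsilon L$.*

*Proof.* One exit has all of population 2 concede one unit. Another has $\lceil N\rho_2\rceil$ agents of party 1 overbid. They give

$$B\le\lambda_2^p=O(L^{-p}),\qquad B=O(U_1^p/L).\tag{7}$$

The ratio $\lambda_2/\lambda_1$ is bounded above by a constant less than one. We can therefore choose $\zeta$ so that Lemma D.1 applies with $i=1$, and so that $\zeta u_2(1)/u_2'(1)\le\varepsilon$. Put

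$$\xi=\min\{\varepsilon,\ \zeta x_2^U/2\},\qquad \omega=\frac{U_1}{4u_1(1)}.$$

At each state, let $M$ be the largest $m$ such that party 2 has so far made at least $\omega N$ concessions of size at least $m$. Put $M=0$ if there is no such $m$. This number never decreases. We prove by induction that

$$y_1\le\zeta,\qquad M<\xi L\tag{8}$$

along the stopped path. Suppose that (8) holds before a given state, and consider the path up to that state. Lemma D.1 gives $y_2\le1/4$ throughout it.

*Step 1: overbids.* Call a switch to $a_1+m$ *early* if $m>M$ when it is made. For $m>M$,

$$\pi_1(a_1)-\pi_1(a_1+m)\ge U_1(1-y_2)-u_1(1)\omega\ge U_1/2.\tag{9}$$

By (7), there are at most $K_1N/L$ early switches, for a constant $K_1$.

Let $F(m)$ be the fraction of population 1 demanding at most $a_1+m$. At the preceding state, $a_2$ is a best response, so

$$U_2F(0)\ge u_2[a_2-M]F(M)\ge U_2(1-M/a_2)F(M).$$

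Thus $F(M)-F(0)\le M/a_2\le\zeta/2$. Agents demanding more than $a_1+M$ arrived by early switches. At the given state, therefore, $y_1\le\zeta/2+K_1/L+1/N\le\zeta$.

*Step 2: concessions.* Suppose that $M\ge\xi L$ at the given state. Put $\alpha=u_2'(1)/(4L)$. At every preceding state $F(0)\ge1/2$, so for $1\le m\le m'<a_2$,

$$\pi_2(a_2-m+1)-\pi_2(a_2-m')\ge2\alpha(m'-m+1)-u_2(1)\big(F(m')-F(m-1)\big).\tag{10}$$

Choose an integer $H$, independent of $L$, with $u_2(1)K_1/L\le H\alpha$. Put $\ell=\lfloor\xi L/(2H)\rfloor$, and split $\{1,\dots,2H\ell\}$ into $H$ consecutive blocks of length $2\ell$. Some block $J$ contains the sizes of at most $K_1N/(LH)$ early switches. Let $J_0$ be its lower half.

Take $m\in J_0$ and a preceding state with $M<m$. Every agent counted in $F(m')-F(m-1)$ arrived by an early switch. The subtracted term in (10) is therefore at most $\alpha$ if $m'\in J$. If $m'$ lies beyond $J$, it is at most $H\alpha\le\ell\alpha\le\alpha(m'-m+1)$. In either case, a concession of size $m'\ge m$ has loss at least $\alpha(m'-m+1)$.

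Now consider any concession, of size $m'$. Let $s$ be the number of $m\in J_0$ with $M<m\le m'$ when it is made. Applying the last bound to the smallest such $m$ shows that the concession costs at least $(\alpha s)^p\ge\alpha^ps$. Each $m\in J_0$ is counted in this way by at least $\omega N$ concessions, because $M$ eventually reaches $m$. Hence

$$B\ge\alpha^p\ell\,\omega\ge K_2L^{1-p}U_1$$

for a constant $K_2>0$. But the two bounds in (7) give

$$B=B^{1-1/p}B^{1/p}=O\big(L^{1-p-1/p}U_1\big).$$

This is a contradiction for large $L$, and (8) follows.

*Step 3: the next convention.* By Lemma D.1, the new best response at the last state is $a_1+m$ or $a_2-m$, with $m\ge1$. In the first case, (9) gives $m\le M<\varepsilon L$. In the second, $u_2[a_2-m]\ge(1-\zeta)U_2$, so $m\,u_2'(1)/L\le\zeta u_2(1)$ and again $m\le\varepsilon L$.

Let the whole population concerned adopt this best response, and let the other population respond. This reaches $a'=(a_1+m,a_2-m)$ at no further cost. ∎

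**Proof of Theorem 5.2.** Suppose that $b/L\to x\ne x^U$ along a subsequence. By symmetry, assume $x_1<x_1^U$. For small $\varepsilon$, follow the transitions of Lemma D.3 from $b$ to a convention $a$ with $a_1/L\in(x_1^U-\varepsilon,x_1^U]$. Lemma 3.1 gives $r(a)\le r(b)$.

By (7), $\limsup(L^p/N)r(b)\le u_2'(x_2)^p$. By Lemma D.2, the corresponding lower bound for $r(a)$ approaches $u_2'(x_2^U)^p$ as $\varepsilon\to0$. Thus $u_2'(x_2^U)\le u_2'(x_2)$. Since $x_2>x_2^U$, this contradicts strict concavity. ∎
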